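\documentclass[aps,onecolumn,pre]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{Exact far-right tail of the free-energy distribution\\
for an elastic manifold of arbitrary dimension in a random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability $e^{-S(F)}$ that the free energy of an elastic manifold in a
quenched Gaussian potential exceeds $F$ is studied for arbitrary internal
dimension $D$, number of displacement components $d$, and temperature. The
optimal fluctuation problem, solved earlier for a string with $d<2$, is solved
for a general elastic network. The resulting action is proved to give the
large-$F$ asymptotics of $S(F)$, including the coefficient, uniformly in the
size and shape of the network. For a manifold of size $L\to\infty$ with a
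pinned boundary and $d\geq2$, the exact asymptotics of $S(fL^D)$ is found for
every free-energy density $f$ above the typical value $f_0$. It is
proportional to $(f-f_0)^3L^{D+2}/\ln^2L$ for $d=2$ and to
$(f-f_0)^{2+d/2}L^{D+1+d/2}$ for $d\geq3$. For $d=1$, $S(fL^D)$ is of order
$L^{D+1}$ for all $f>f_0$, and at large $f$ it follows a $5/2$ law with a
relative error $o(1/f)$.
\end{abstract}

\maketitle

\section{Introduction}

Domain walls, contact lines, dislocations and vortex lines in impure materials
are commonly modeled as elastic manifolds, that is, objects with $D$ internal
dimensions whose $d$-component displacement is coupled to a quenched random
potential. The free energy $\F$ of such an object varies from sample to
sample. One favorable configuration is enough to make $\F$ anomalously low.
To make it anomalously high, the disorder has to raise the energies of all
competing configurations at once. This second situation is described by the
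right tail of the distribution, $S(F)=-\ln\Prob(\F\geq F)$.

For a string ($D=1$) of length $L$, the right tail was studied by the optimal
fluctuation approach in Ref.~\cite{KK}, and by a scaling argument in
Ref.~\cite{MG}. Kolokolov and Korshunov \cite{KK09} then solved the
saddle-point equations explicitly and obtained
$S\propto F^{2+d/2}/L^{1-d/2}$ together with the coefficient. Their solution
uses the Kardar-Parisi-Zhang (KPZ) equation, in which the coordinate along the
string serves as time, and it requires $d<2$.

The case $D=d=1$ has since been understood in great detail. The short-time
large deviations were analyzed in Ref.~\cite{MKV} and solved by inverse
scattering \cite{KLD}, and the long-time rate function for fixed end points is
also known \cite{SMP}. For fixed end points, the $5/2$ law and its coefficient
were proved by integrable methods \cite{CG} and, in the weak-noise limit, by
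variational ones \cite{LT}. For a free end point they were recently proved by
Pu \cite{Pu}.

Much less is known for $D>1$, where no evolution equation of the KPZ type is
available. Large deviations of the ground-state energy have been calculated by
the replica method in the limit $d\to\infty$ \cite{FLL}. At finite $d$,
Gaussian concentration gives $S\geq{\rm const}\,(F-\overline{\F})^2/L^D$
\cite{DEHP}. For minimal cuts in a random lattice, which correspond to $d=1$
and zero temperature, extensive upward deviations are known to cost an action
of order $L^{D+1}$, with a rate function that exists but is not explicit
\cite{DT}. We are not aware of an explicit expression for the right tail at
any $D>1$ and finite $d$.

Below we obtain such expressions for all $D$ and $d$ at any temperature. For
an elastic network of $N$ sites, the geometry enters the optimal action
(\ref{S0}) through a single number. This action is a lower bound for $S(F)$ at
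all $F>0$, and it is asymptotically exact for $F/N\to\infty$,
Eq.~(\ref{main}). For a large manifold with a pinned boundary and $d\geq2$,
the condition that $F/N$ be large can be dropped: Eqs.~(\ref{d=2}) and
(\ref{d>2}) hold for every extensive upward deviation. All these statements
are derived from inequalities for the actual probability, with no saddle-point
approximation.

Several ingredients come from earlier work. The truncated parabolic potential
and its family of degenerate ground states were found for a string in
Ref.~\cite{KK09}. Certifying optimality by a probability measure on the ground
states is the usual duality for high minima of Gaussian fields \cite{AMS}; see
Ref.~\cite{LT} for a related argument for a string. Bounding the probability
from below by shifting the noise is also standard, and is done for a string in
Ref.~\cite{Pu}. The dominance of the boundary that we find for $d\geq2$ has an
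analog for paths in first-passage percolation \cite{CN}.

The model is defined in Sec.~\ref{model}. Section~\ref{OFA} states the
saddle-point conditions in a form that needs no time variable, and
Sec.~\ref{exact} solves them. Sections~\ref{lower} and \ref{upper} bound
$S(F)$ from both sides. In Sec.~\ref{cube} we find how the optimal action
depends on the size of the manifold, and in Sec.~\ref{ext} we treat arbitrary
extensive deviations. Section~\ref{concl} collects the results and their
limitations.

\section{Model \label{model}}

We discretize the internal coordinate of the manifold. Each site $r$ of a set
$\Lambda$ of $N$ sites carries a displacement $x_r\in\mathbb{R}^d$, and
\begin{equation}\label{H}
H\{x\}=\frac J2\,(x,Ax)+\sum_{r}V_r(x_r)\,,\qquad
(x,y)\equiv\sum_r x_r\cdot y_r\,.
\end{equation}
Here $J>0$, and $A$ is a symmetric positive definite $N\times N$ matrix whose
inverse $G=A^{-1}$ has nonnegative elements. In other words, a force applied
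to one site moves no site in the opposite direction. This holds for any
network of positive springs, of any range, that is held by pinned sites or by
a parabolic well. It also holds for the square of such a matrix, which
describes bending rigidity.

The potentials at different sites are independent, and each is a smoothed
white noise,
\begin{equation}\label{V}
V_r(x)=\int dy\,b(x-y)\,\eta_r(y)\,,\qquad
\overline{\eta_r(y)\eta_{r'}(y')}=\delta_{rr'}\delta(y-y')\,.
\end{equation}
The noise $\eta$ is Gaussian with zero mean, and the overbar is the average
over it. The kernel $b\not\equiv0$ is nonnegative, Lipschitz and compactly
supported, as in Ref.~\cite{DEHP}. A translation of $b$ does not change the
distribution of $V$, so we may assume $\int dy\,y\,b(y)=0$. The integrated
correlator, the variance and the correlation radius of the potential are given
by
\begin{equation}
U_0=\Bigl(\int dy\,b\Bigr)^2,\qquad \sigma^2=\int dy\,b^2\,,\qquad
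\xi^2=U_0^{-1/2}\int dy\,y^2\,b\,.
\end{equation}
For any nonrandom configuration $h$, the potential
$V^h_r(x)=V_r(h_r+x)$ has the same distribution as $V$. This is the tilting
symmetry \cite{SVBO,DEHP}.

The free energy at temperature $T>0$ is measured from that of the clean
system,
\begin{equation}\label{F}
\F=-T\ln\Bigl(\frac1{Z_0}\int dx\,e^{-H/T}\Bigr)\,,\qquad
Z_0=\int dx\,e^{-J(x,Ax)/2T},
\end{equation}
and at $T=0$ we set $\F=\min H$.

We use three standard properties of Gaussian measures. In them $w$ is a
nonrandom shift of the noise, with
$\|w\|^2=\sum_r\|w_r\|^2=\sum_r\int dy\,w_r^2$.

(G1) {\em Concentration} \cite{Gauss}. If
$|Y(\eta+w)-Y(\eta)|\leq\kappa\|w\|$ for all $w$, then $Y$ is integrable and
$\overline{\exp[\beta(Y-\overline Y)]}\leq\exp(\beta^2\kappa^2/2)$ for all real
$\beta$. Hence $\Prob(Y\geq\overline Y+u)\leq\exp(-u^2/2\kappa^2)$ for
$u\geq0$. By the Cauchy-Schwarz inequality, this applies to $\F$ with
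$\kappa^2=N\sigma^2$.

(G2) {\em Shift inequalities} \cite{Gauss}. If
$\Prob(\eta+w\in\Omega)\geq1/2$, then $\Prob(\eta\in\Omega)$ is at least the
probability that a standard normal variable exceeds $\|w\|$, and therefore at
least $\exp[-(\|w\|+2)^2/2]$. If $\Omega=-\Omega$, then
$\Prob(\eta-w\in\Omega)\geq e^{-\|w\|^2/2}\,\Prob(\eta\in\Omega)$.

(G3) {\em Correlation inequality} \cite{Royen}. The probability of an
intersection of symmetric convex events is at least the product of their
probabilities.

Throughout, $u_+=\max(u,0)$, and $\simeq$ means that the ratio of the two
sides tends to 1.

\section{Optimal fluctuation approach \label{OFA}}

In this section and the next we set $T=0$ and neglect $\xi$. The errors made
in this way are bounded in Secs.~\ref{lower} and \ref{upper}. The optimal
fluctuation is then the continuous potential $v_r(x)$ that minimizes the
action $\|v\|^2/2U_0$ under the condition
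\begin{equation}\label{c1}
\frac J2\,(x,Ax)+\sum_r v_r(x_r)\geq F\quad\mbox{for all }x\,.
\end{equation}

This is a convex problem with one constraint for each configuration, so its
Lagrange multipliers form a measure on configurations. Suppose that $v$
satisfies (\ref{c1}). Suppose also that, on the configurations for which
(\ref{c1}) is an equality, there is a probability distribution whose one-site
densities $\rho_r$ obey
\begin{equation}\label{c2}
v_r(x)=\lambda\rho_r(x)
\end{equation}
with the same $\lambda>0$ for all $r$. Then $v$ is the unique global
minimizer. Indeed, let $v'$ also satisfy (\ref{c1}). Averaging this condition
over the distribution gives $\sum_r\int dx\,\rho_r(v'_r-v_r)\geq0$, and by
Eq.~(\ref{c2}) it follows that $\|v'\|^2\geq\|v\|^2+\|v'-v\|^2$.

Conditions (\ref{c1}) and (\ref{c2}) take the place of the KPZ equation and
the continuity equation used for a string in Ref.~\cite{KK09}.

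\section{Exact solution of the saddle-point equations \label{exact}}

On positive scalar functions $\psi$ on $\Lambda$, consider
\begin{equation}\label{E}
{\cal E}\{\psi\}=\frac12(\psi,A\psi)+\frac1d\sum_r\psi_r^{-d}\,.
\end{equation}
This functional is strictly convex, and it diverges when any $\psi_r$ tends to
zero or to infinity. Its minimizer $\phi$ is therefore the unique positive
solution of
\begin{equation}\label{phi}
(A\phi)_r=\phi_r^{-d-1}\,.
\end{equation}
We define a number $M$ and a diagonal matrix $W$ by
\begin{equation}\label{M}
M=\sum_r\phi_r^{-d}=(\phi,A\phi)=\frac{2d}{d+2}\min{\cal E}\,,\qquad
W_r=\phi_r^{-d-2}\,.
\end{equation}

Equation (\ref{phi}) says that $A\phi=W\phi$. Thus the matrix
$W^{1/2}GW^{1/2}$, whose elements are nonnegative, has the strictly positive
eigenvector $W^{1/2}\phi$ with eigenvalue 1. By the Perron-Frobenius theorem
this is its largest eigenvalue. In the sense of quadratic forms,
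\begin{equation}\label{hardy}
0<W^{1/2}GW^{1/2}\leq1\,,\qquad\mbox{that is,}\qquad W\leq A\,.
\end{equation}

For $F>0$, the optimal fluctuation is
\begin{equation}\label{v}
v_r(x)=\frac J2\,W_r\,(X_r^2-x^2)_+\,,\qquad
X_r=\Bigl(\frac{2F}{JM}\Bigr)^{1/2}\phi_r\,.
\end{equation}
To verify this, note that $\frac J2(X,AX)=\frac J2(X,WX)=F$. Removing the
truncation in Eq.~(\ref{v}) can only lower the potential. The left-hand side
of (\ref{c1}) is therefore at least $F+\frac J2(x,(A-W)x)$, which is at least
$F$ by Eq.~(\ref{hardy}).

Next, take any vector $a\in\mathbb{R}^d$ with $|a|\leq1$. The configuration
$x_r=aX_r$ has elastic energy $a^2F$ and potential energy $(1-a^2)F$, so it
turns (\ref{c1}) into an equality. Let $a$ be distributed with the density
\begin{equation}\label{q}
q(a)=\frac{(1-a^2)_+}{\omega_1}\,,\qquad
\omega_k\equiv\int da\,(1-a^2)_+^k=\frac{\pi^{d/2}\,k!}{\Gamma(k+1+d/2)}\,.
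\end{equation}
Then $\rho_r(x)=X_r^{-d}q(x/X_r)$, and Eq.~(\ref{c2}) holds with
$\lambda=\frac J2\omega_1W_rX_r^{d+2}$. This value does not depend on $r$,
because $W_r\phi_r^{d+2}=1$. Both conditions of Sec.~\ref{OFA} are thus
satisfied.

Site $r$ contributes $J^2\omega_2W_r^2X_r^{d+4}/8U_0$ to the action, which is
proportional to $\phi_r^{-d}$. Summation over $r$ gives the optimal action,
\begin{equation}\label{S0}
S_0(F)=\frac{(2\pi)^{d/2}}{\Gamma(3+d/2)}\;
\frac{F^{2+d/2}}{U_0J^{d/2}M^{1+d/2}}\,.
\end{equation}
We shall also need the average of $1-a^2$, which equals
$c_d\equiv\omega_2/\omega_1=4/(d+4)$. Since
$\|\rho\|\,\|v\|=\sum_r\int dx\,\rho_rv_r=c_dF$, we have
\begin{equation}\label{rho}
U_0\|\rho_r\|^2=\frac{(c_dF)^2}{2S_0(F)}\,\frac{\phi_r^{-d}}{M}\,.
\end{equation}

For a homogeneous manifold in a parabolic well, all rows of $A$ have the same
sum $k$, so $\phi$ is constant and $M=Nk^{d/(d+2)}$. As a check, consider the
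continuum string with $d=1$ and one free end. Equation (\ref{phi}) becomes
$-\phi''=\phi^{-2}$ with $\phi'(0)=\phi(L)=0$. Integrating it gives
$L=\pi[\phi(0)/2]^{3/2}$ and $M=\pi[\phi(0)/2]^{1/2}$. Thus $M^3=\pi^2L$, and
Eq.~(\ref{S0}) reproduces the coefficient $8\sqrt2/15\pi$ of
Ref.~\cite{KK09}.

\section{Lower bound for $S(F)$ \label{lower}}

We now return to arbitrary $T\geq0$ and to the potential (\ref{V}). We use the
configurations $aX$ as trial states, and allow the sites of a subset
$B\subset\Lambda$ to adjust to the disorder within a distance $R$.

Let $\F_B^R\{V\}$ be the free energy of the sites of $B$ when all other sites
are pinned at zero and the displacements are restricted to $|y_r|\leq R$. The
restriction is not applied to the normalization $Z_0$ of this subsystem.

For $T>0$, the thermal displacement of the clean system is a Gaussian field.
It can be written as $\theta+y$, where $\theta$ is its conditional mean given
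the values outside $B$. The field $y$ is independent of $\theta$ and is the
thermal displacement of the clean subsystem $B$. Shifting the integration
variable in Eq.~(\ref{F}) by a nonrandom $h$, we get
\[
e^{-\F/T}=e^{-J(h,Ah)/2T}\Bigl\langle\exp\Bigl\{-\frac1T\Bigl[J(Ah,\theta+y)
+\sum_rV_r(h_r+\theta_r+y_r)\Bigr]\Bigr\}\Bigr\rangle_{\theta,y}.
\]
We keep only the region $|y_r|\leq R$, bound $(Ah,y)$ there by its maximum,
and average over $y$. Jensen's inequality for the average over $\theta$, whose
mean is zero, then gives
\begin{gather}
\F\leq\frac J2(h,Ah)+JR\sum_{r\in B}|(Ah)_r|+Y(h)\,,\label{trial}\\
Y(h)=\Bigl\langle\sum_{r\notin B}V_r(h_r+\theta_r)
+\F_B^R\{V^{h+\theta}\}\Bigr\rangle_\theta\,.\nonumber
\end{gather}
At $T=0$ the same inequality holds with $\theta=0$, as one sees by
substituting $x=h+y$ into Eq.~(\ref{H}). By the tilting symmetry,
$\overline{Y(h)}=\overline{\F_B^R}$ for every $h$. Taking $h=0$ and an empty
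$B$ shows that $\overline{\F}\leq0$.

Now put $h=aX$ and average over $a$ with the density (\ref{q}). Using $AX=WX$
and $J(X,WX)=2F$, we obtain
\begin{equation}\label{FY}
\F\leq(1-c_d+\zeta)F+Y\,,\qquad Y=\int da\,q(a)\,Y(aX)\,,\qquad
\zeta=\frac{2R}{\min_{r\in B}X_r}\,.
\end{equation}

The fluctuations of $Y$ are small because it samples the disorder over a wide
region. To quantify this, let $b_R(x)=\max_{|y|\leq R}b(x+y)$ and
$U_R=(\int dx\,b_R)^2$. A shift $w$ of the noise changes $V_r$, anywhere
within the distance $R$ of a point $x$, by at most the convolution
$(b_R*|w_r|)(x)$. A site $r\in B$ therefore changes $Y$ by at most
\[
\Bigl\langle\int dx\,\rho_r(x)\,(b_R*|w_r|)(x+\theta_r)\Bigr\rangle_\theta
\leq U_R^{1/2}\,\|\rho_r\|\,\|w_r\|\,,
\]
by the Cauchy-Schwarz and Young inequalities. For $r\notin B$ the same holds
with $U_0$ in place of $U_R$. In view of Eq.~(\ref{rho}), property (G1)
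applies to $Y$ with
\[
\kappa^2=\frac{(c_dF)^2}{2S_0(F)}\Bigl(1+\frac{U_RM_B}{U_0M}\Bigr)\,,\qquad
M_B=\sum_{r\in B}\phi_r^{-d}\,.
\]
According to Eq.~(\ref{FY}), the event
$\F\geq\overline{\F_B^R}+(1+\zeta-u)F$ requires $Y-\overline Y\geq(c_d-u)F$.
Hence, for any $u\leq c_d$,
\begin{equation}\label{low}
S\bigl(\overline{\F_B^R}+(1+\zeta-u)F\bigr)\geq
S_0(F)\,\frac{(1-u/c_d)^2}{1+U_RM_B/U_0M}\,.
\end{equation}

For an empty $B$, the quantities $\F_B^R$, $\zeta$ and $M_B$ vanish. With
$u=0$ we find
\begin{equation}\label{low0}
S(F)\geq S_0(F)
\end{equation}
for all $F>0$, all temperatures and all networks. A nonempty $B$ will be
needed in Sec.~\ref{ext}.

\section{Upper bound for $S(F)$ \label{upper}}

For the opposite bound we shift the noise by $w=v/U_0^{1/2}$, so that
$\|w\|^2=2S_0(F)$. This adds to $V_r$ the function $v_r$ smoothed with the
probability density $b/U_0^{1/2}$. For any $0<\epsilon<1$ we have
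$v_r(x)\geq(1-\epsilon)\frac J2W_r(X_r^2-x^2)$, and the smoothing replaces
$x^2$ by $x^2+\xi^2$. Therefore
\begin{equation}\label{shift}
H\big|_{\eta+w}\geq(1-\epsilon)F-\frac J2\,\xi^2\Tr W+H'\big|_\eta\,,
\qquad H'=\frac J2(x,A'x)+\sum_rV_r(x_r)\,,
\end{equation}
where $A'=A-(1-\epsilon)W\geq\epsilon A$. The optimal fluctuation thus makes
the manifold softer. We have to show that the softer manifold cannot gain much
from the typical disorder on which this fluctuation is superimposed.

Let $\F'$ be the free energy of $H'$, normalized with the same $Z_0$ as $\F$.
For any two matrices $0<A'\leq A$ and any $\beta>0$ with $\beta T\leq1$, we
claim that
\begin{equation}\label{det}
\overline{e^{-\beta\F'}}\leq e^{\Sigma}\;\overline{e^{-\beta\F}}
\leq\exp\Bigl(\Sigma-\beta\overline{\F}+\frac{\beta^2N\sigma^2}2\Bigr)\,,
\qquad\Sigma=\frac d2\ln\frac{\det A}{\det A'}\,.
\end{equation}
The second inequality is (G1). To prove the first, let $h$ be a centered
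Gaussian field, independent of $V$, whose $d$ components are independent and
have the covariance $(A'^{-1}-A^{-1})/\beta J$. Covariances add under
convolution, so
\[
e^{-\beta H'\{x\}}=e^{\Sigma}\Bigl\langle\exp\Bigl\{-\beta\Bigl[\frac J2
\bigl(x-h,A(x-h)\bigr)+\sum_rV_r(x_r)\Bigr]\Bigr\}\Bigr\rangle_h\,.
\]
Take the $L^p$ norm of both sides with respect to $dx/Z_0$, where
$p=1/\beta T\geq1$ (at $T=0$, take the supremum). The left side gives
$e^{-\beta\F'}$. By Minkowski's inequality, the right side gives at most
$e^\Sigma\langle e^{-\beta\F\{V^h\}}\rangle_h$. Averaging over disorder and
using the tilting symmetry proves Eq.~(\ref{det}).

In our case $\Sigma=-\frac d2\sum_i\ln[1-(1-\epsilon)k_i]$, where
$k_i\in(0,1]$ are the eigenvalues of $W^{1/2}GW^{1/2}$. By convexity,
$-\ln[1-(1-\epsilon)k]\leq k\ln(1/\epsilon)$ for $0\leq k\leq1$, and so
\begin{equation}
\Sigma+1\leq\Sigma_\epsilon\equiv1+\frac d2\,\ln\frac1\epsilon\;\Tr(WG)\,.
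\end{equation}
Choose $1/\beta=T+\sigma(N/2\Sigma_\epsilon)^{1/2}$. Markov's inequality and
Eq.~(\ref{det}) then show that
$\F'\geq\overline{\F}-T\Sigma_\epsilon-\sigma(2N\Sigma_\epsilon)^{1/2}$ with
probability at least $1-e^{-1}>1/2$. Combining this with Eq.~(\ref{shift}) and
(G2), we obtain
\begin{gather}
S\bigl(\overline{\F}+(1-\epsilon)F-\Delta_\epsilon\bigr)\leq
\Bigl[\sqrt{S_0(F)}+\sqrt2\,\Bigr]^2,\label{up}\\
\Delta_\epsilon=\frac J2\,\xi^2\Tr W+T\Sigma_\epsilon
+\sigma\,(2N\Sigma_\epsilon)^{1/2}\,.\nonumber
\end{gather}

To compare the two bounds, consider the networks with
\begin{equation}\label{class}
\Tr A\leq\alpha N\,,\qquad\det A\geq1\,.
\end{equation}
Any given network belongs to this class for some $\alpha$, once a constant
factor is moved from $A$ to $J$. All pinned networks of unit springs with
coordination number at most $\alpha$ belong to it, since their $\det A$ is a
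positive integer. We denote by $C$ positive constants that depend only on $d$,
$J$, $T$, $b$ and $\alpha$.

In this class,
\begin{equation}\label{mean}
-CN\leq\overline{\F}\leq0\,.
\end{equation}
For $T>0$, the left inequality is the annealed bound
$\overline{\F}\geq-N\sigma^2/2T$. For $T=0$, apply Eq.~(\ref{det}) with
$\beta=1/\sigma$ to the pair of matrices $A\leq A+1$, for which
$\Sigma\leq\frac d2N\ln(1+\alpha)$. By Jensen's inequality, the mean
ground-state energy for $A$ is at least that for $A+1$ minus $CN$. The latter
is at least $N$ times the mean of $\min_x[Jx^2/2+V_r(x)]$, which is finite by
(G1).

Equation (\ref{hardy}) gives $\Tr W\leq\alpha N$ and $\Tr(WG)\leq N$. Let
$t=F/N\sigma\geq2$ and $\epsilon=1/t$, so that $\Delta_\epsilon\leq CN\ln t$.
We use Eq.~(\ref{up}) with $F$ replaced by
\[
\frac{F-\overline{\F}+\Delta_\epsilon}{1-\epsilon}\leq
F\Bigl(1+C\,\frac{\ln t}{t}\Bigr)\,.
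\]
Since $M=\sum_rW_r^{d/(d+2)}\leq CN$, we have $S_0(F)\geq t^2/C$, and the term
$\sqrt2$ produces a relative error of at most $C/t$. Together with
Eq.~(\ref{low0}), this proves our first main result:
\begin{equation}\label{main}
1\leq\frac{S(F)}{S_0(F)}\leq1+C\,\frac{\ln t}{t}\qquad\mbox{for}\quad
t=\frac{F}{N\sigma}\geq2\,.
\end{equation}
The far-right tail is therefore given by Eq.~(\ref{S0}) for every $d$ and
every temperature, uniformly in the size and shape of the network.

\section{Manifold with a pinned boundary \label{cube}}

From now on $\Lambda=\{1,\ldots,L-1\}^D$, and $A=-\nabla^2$ is the lattice
Laplacian with zero boundary values. Let $z_r=\min_i\min(r_i,L-r_i)$ be the
distance from $r$ to the boundary. We need the behavior of $M$ for
$L\to\infty$.

Call $\psi$ a supersolution if it is positive in $\Lambda$, nonnegative on the
boundary, and obeys $-\nabla^2\psi\geq\psi^{-d-1}$. Every supersolution
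satisfies $\psi\geq\phi$. Otherwise $\phi-\psi$ would have a positive maximum,
at which $0\leq-\nabla^2(\phi-\psi)\leq\phi^{-d-1}-\psi^{-d-1}<0$.

We first show that
\begin{equation}\label{W}
\frac{2d}{(d+2)^2\,z_r^2}\leq W_r\leq\frac{\pi^2D}{4z_r^2}\,.
\end{equation}
The function $\psi(z)=[(d+2)^2z^2/2d]^{1/(d+2)}$ solves
$-\psi''=\psi^{-d-1}$. A lattice second difference is a symmetric average of
the second derivative, and $-\psi''$ is convex. Hence $\psi(r_i)$ and
$\psi(L-r_i)$ are supersolutions, which gives the left inequality.

For the right inequality, consider
$e_s=\prod_i\cos[\pi(s_i-r_i)/2z_r]$ on the cube $|s_i-r_i|<z_r$. It vanishes
on the boundary of this cube and obeys $-\nabla^2e=ke$ with
$k\leq\pi^2D/4z_r^2$. Let $\phi/e$ attain its minimum $c$ at the site $s$.
Then $\phi-ce$ is nonnegative and vanishes at $s$, so
$W_s\phi_s=-\nabla^2\phi_s\leq k\phi_s$. Also $\phi_r\geq c\geq\phi_s$, and
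thus $W_r\leq W_s\leq k$.

By Eq.~(\ref{W}), $\phi_r^{-d}$ is of order $z_r^{-2d/(d+2)}$. The sum
defining $M$ is therefore dominated by the bulk for $d=1$, is logarithmic for
$d=2$, and is dominated by the boundary for $d\geq3$. We now show that, more
precisely,
\begin{equation}\label{ML}
M\simeq\begin{cases}
m_D\,L^{D-2/3}\,, & d=1\,,\\
D\,L^{D-1}\ln L\,, & d=2\,,\\
2D\mu_d\,L^{D-1}\,, & d\geq3\,.
\end{cases}
\end{equation}
The first constant is
\begin{equation}\label{mD}
m_D=\frac23\,\inf_u\int_{(0,1)^D}d^Dr\,
\Bigl[\frac12(\nabla u)^2+\frac1u\Bigr]\,,
\end{equation}
where $u$ runs over the nonnegative functions in the Sobolev space $H^1_0$.
The corresponding Euler-Lagrange equation, $-\nabla^2u=u^{-2}$, is a
well-studied singular elliptic problem \cite{CRT}. The second constant is
$\mu_d=\sum_{z\geq1}\chi_z^{-d}$, where $\chi$ is the smallest positive
solution of
\begin{equation}\label{chi}
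2\chi_z-\chi_{z+1}-\chi_{z-1}=\chi_z^{-d-1}\quad(z\geq1)\,,\qquad\chi_0=0\,.
\end{equation}

Consider first $d=1$. Take any $u$ for which the integral in Eq.~(\ref{mD}) is
finite, and extend it by odd reflections across the faces. Let $\psi_r$ be
$L^{2/3}$ times the average of $u$ over the cube of side $1/L$ centered at
$r/L$. This function vanishes on the boundary. Jensen's inequality, applied to
each term of Eq.~(\ref{E}), bounds ${\cal E}\{\psi\}$ by $L^{D-2/3}$ times the
integral. Hence $M\leq m_DL^{D-2/3}$.

Conversely, let $u_L$ be the multilinear interpolation of the values
$L^{-2/3}\phi_r$ at the points $r/L$. Form the integral in Eq.~(\ref{mD}) for
$u_L$, omitting the term $1/u_L$ in the cells that touch the boundary. By
convexity, it is at most $L^{2/3-D}{\cal E}\{\phi\}$, which by Eq.~(\ref{W})
lies between two positive constants. Every subsequence of $u_L$ thus has a
further subsequence that converges weakly in $H_0^1$ and almost everywhere.
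Lower semicontinuity of the gradient term and Fatou's lemma give
$\liminf L^{2/3-D}M\geq m_D$. This proves the first line of Eq.~(\ref{ML}),
with $0<m_D<\infty$.

For $d\geq2$ we begin with the chain, $D=1$, and denote its solution by
$\chi^L$ and its value of $M$ by $M_1$. For $d=2$, the left inequality in
(\ref{W}) gives $M_1\geq\sum_r1/2z_r=\ln L+O(1)$. The trial function
$(2z_r)^{1/2}$ in Eq.~(\ref{M}) gives $M_1\leq\ln L+O(1)$.

For $d\geq3$, the comparison with supersolutions shows that $\chi^L_z$
increases with $L$. It stays below $\psi(z)$ and below any positive solution
of Eq.~(\ref{chi}), so it converges to $\chi_z$. The symmetry of the chain and
dominated convergence, justified by Eq.~(\ref{W}), give
$M_1\to2\mu_d<\infty$.

For general $D$, take the trial function $\psi_r=\min_i\chi^L_{r_i}$. Its
increment along the axis $i$ is no larger in absolute value than that of
$\chi^L_{r_i}$, and $\psi_r^{-d}\leq\sum_i(\chi^L_{r_i})^{-d}$. Hence
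$M\leq DL^{D-1}M_1$. On the other hand, each $\chi^L_{r_i}$ is a
supersolution, so $\phi_r\leq\chi^L_{r_i}$. Fix a small $\delta>0$ and sum
$\phi_r^{-d}$ over the sites that have exactly one coordinate within
$\delta L$ of $0$ or $L$. Using Eq.~(\ref{W}) for the chain, we get
\[
M\geq D\,[(1-2\delta)L-1]^{D-1}
\bigl[M_1-CL(\delta L)^{-2d/(d+2)}\bigr]\,.
\]
For $d\geq2$ the subtracted term is $o(M_1)$. Letting $L\to\infty$ and then
$\delta\to0$ completes the proof of Eq.~(\ref{ML}).

\section{Generalization to arbitrary extensive deviations \label{ext}}

Equation (\ref{main}) is sharp only when the free-energy density is large. We
now fix the density and let $L\to\infty$.

The typical density exists by the usual subadditivity argument. Write $\F_L$
for the free energy of the cube of size $L$. The planes on which some
coordinate is a multiple of $\ell$ cut out of this cube
$\lfloor L/\ell\rfloor^D$ complete blocks of size $\ell$, with no bonds
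between them. Take their union as $B$ in Eq.~(\ref{trial}) and set $h=0$. When
$R\to\infty$, $\overline{\F^R_\ell}$ decreases to $\overline{\F_\ell}$ by
monotone convergence. Thus
$\overline{\F_L}\leq\lfloor L/\ell\rfloor^D\,\overline{\F_\ell}$, and
\begin{equation}\label{f0}
f_0=\lim_{L\to\infty}\overline{\F_L}/L^D
=\inf_{\ell\geq2}\overline{\F_\ell}/\ell^D\,.
\end{equation}
By Eq.~(\ref{mean}), $f_0$ is finite. It is negative, because already for a
single site the bound $\overline{\F}\leq0$ is strict. By (G1), $\F_L/L^D$
tends to $f_0$ in probability.

Fix $f>f_0$. A site $r$ is joined to the boundary by a path of $z_r$ bonds.
The Cauchy-Schwarz inequality along this path gives
$G_{rr}=\max_\psi\psi_r^2/(\psi,A\psi)\leq z_r$. With Eq.~(\ref{W}), this
yields $\Tr W\leq CL^{D-1}$ and $\Tr(WG)\leq CL^{D-1}\ln L$. At fixed
$\epsilon$, therefore,
\begin{equation}\label{Delta}
\Delta_\epsilon=O\bigl(L^{D-1/2}\ln^{1/2}L\bigr)=o(L^D)\,.
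\end{equation}
By Eq.~(\ref{ML}), $S_0$ diverges when its argument is extensive. Letting
$L\to\infty$ and then $\epsilon\to0$ in Eq.~(\ref{up}), we find for every $d$
\begin{equation}\label{limsup}
\limsup_{L\to\infty}\frac{S(fL^D)}{S_0\bigl((f-f_0)L^D\bigr)}\leq1\,.
\end{equation}

For the opposite inequality, fix a small $\delta>0$. Choose $\ell$ and then
$R$, both independent of $L$, so that
$\overline{\F_\ell^R}\leq(f_0+\delta\sigma)\ell^D$. Let $B$ be the union of
those blocks whose sites all have $z_r\geq\delta L$. They fill a fraction
$(1-2\delta)^D+o(1)$ of the $(L/\ell)^D$ available places. Hence, for large
$L$,
\[
\overline{\F_B^R}\leq\overline{\F_L}+C\delta L^D\,,
\]
with $C$ independent of $\delta$, $\ell$ and $R$. We apply Eq.~(\ref{low})
with
\[
F=fL^D-\overline{\F_L}\simeq(f-f_0)L^D\,,\qquad u=\zeta+C\delta L^D/F\,,
\]
for which the argument of $S$ does not exceed $fL^D$. Since $M=o(L^D)$ and
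$\phi_r$ is bounded away from zero, $\min_rX_r\to\infty$ and $\zeta\to0$. For
small enough $\delta$ and large $L$ we thus have $u<c_d$, and
\begin{equation}\label{liminf}
\frac{S(fL^D)}{S_0\bigl((f-f_0)L^D\bigr)}\geq
\frac{[1-C\delta/(f-f_0)]^2-o(1)}{1+U_RM_B/U_0M}\,.
\end{equation}

By Eq.~(\ref{W}), $M_B\leq CL^D(\delta L)^{-2d/(d+2)}$. For $d\geq2$ this is
$o(M)$, so the denominator in Eq.~(\ref{liminf}) tends to 1. Letting
$\delta\to0$ and recalling Eq.~(\ref{limsup}), we obtain our second main
result. For any $D\geq1$, any $T\geq0$ and every $f>f_0$,
\begin{align}
S(fL^D)&\simeq\frac{\pi\,(f-f_0)^3}{3D^2\,U_0J}\;\frac{L^{D+2}}{\ln^2L}\,,
&&d=2\,,\label{d=2}\\
S(fL^D)&\simeq\frac{(2\pi)^{d/2}\,(f-f_0)^{2+d/2}}
{\Gamma(3+d/2)\,(2D\mu_d)^{1+d/2}\,U_0J^{d/2}}\;L^{D+1+d/2}\,,
&&d\geq3\,.\label{d>2}
\end{align}
In physical terms, the optimal fluctuation produces the whole excess free
energy in a thin layer near the boundary, where it is strong for any $f>f_0$.
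The rest of the manifold contributes its typical free energy. This is why the
temperature and the shape of the correlator enter only through $f_0$.

For $d=1$ the bulk contributes to the action. Let $I_-(f)$ and $I_+(f)$ be the
lower and upper limits of $S(fL^D)/L^{D+1}$. We use $M_B\leq M$ in
Eq.~(\ref{liminf}), with a fixed small $\delta$. Together with
Eq.~(\ref{limsup}), this gives for every $f>f_0$
\begin{equation}\label{d=1}
0<I_-(f)\leq I_+(f)\leq K_D\,(f-f_0)^{5/2}\,,\qquad
K_D=\frac{8\sqrt2}{15\,m_D^{3/2}\,U_0J^{1/2}}\,.
\end{equation}
In addition, $I_-(f)\geq K_Df^{5/2}$ for $f>0$, by Eq.~(\ref{low0}). These two
explicit bounds differ at the order $f^{3/2}$. We finally show that the lower
one is exact to this order, because for $d=1$ it pays to suppress the typical
disorder.

For $\delta>0$ and $0<\epsilon<1/2$, let $\Omega$ be the symmetric event
\[
|V_r(x)|\leq\delta\sigma+\epsilon\,\frac J2\,W_rx^2\quad
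\mbox{for all $r$ and $x$}\,.
\]
Put $g(u)=-\ln\Prob(\max_{0\leq x\leq1}|V_r(x)|\leq u)$. This function is
finite for all $u>0$, since zero belongs to the support of a centered Gaussian
measure. It is nonincreasing, and by (G1) it has a Gaussian decay at large
$u$. Dividing the $x$ axis into unit intervals and using (G3), we get
\[
-\ln\Prob(\Omega)\leq2\sum_r\sum_{j\geq0}
g\Bigl(\delta\sigma+\epsilon\frac J2W_rj^2\Bigr)
\leq C_\delta\,\epsilon^{-1/2}L^{D+1}\,,
\]
where the last step uses $W_r\geq1/CL^2$, and $C_\delta$ depends also on
$\delta$.

For $\eta\in\Omega$, Eq.~(\ref{shift}) with $2\epsilon$ in place of $\epsilon$
bounds the shifted Hamiltonian from below by a constant plus
$\frac J2(x,[A-(1-\epsilon)W]x)$. Evaluating the Gaussian integral (at $T=0$,
the minimum) gives
$\F(\eta+w)\geq(1-2\epsilon)F-\delta\sigma N-\Delta_\epsilon$. By (G2), the
probability that $\F$ is at least this large is no smaller than
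$e^{-S_0(F)}\Prob(\Omega)$. In view of Eq.~(\ref{Delta}), for $f>0$,
\[
I_+(f)\leq K_D\Bigl(\frac{f+\delta\sigma}{1-2\epsilon}\Bigr)^{5/2}
+C_\delta\,\epsilon^{-1/2}\,.
\]
With $\epsilon=(\sigma/f)^2$, the right side is
$K_Df^{5/2}+\frac52K_D\delta\sigma f^{3/2}+O(f)$ at large $f$. Since $\delta$
is arbitrary,
\begin{equation}\label{second}
I_\pm(f)=K_Df^{5/2}+o(f^{3/2})\,,\qquad f\to\infty\,.
\end{equation}
Because $f_0<0$, the upper bound in Eq.~(\ref{d=1}) is strict at large $f$.
The relation $S(fL^D)\simeq S_0((f-f_0)L^D)$ therefore holds for all $f>f_0$
if and only if $d\geq2$.

\section{Conclusion \label{concl}}

The solution found for a string with $d<2$ in Ref.~\cite{KK09} extends to
every elastic network with a nonnegative Green's function and to every $d$.
The optimal fluctuation is a truncated parabola at each site, with a width
fixed by the scalar equation (\ref{phi}). It is the unique global minimizer of
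the action, and by Eq.~(\ref{main}) its action gives the true far-right tail
at any temperature.

For a manifold with a pinned boundary, $d=2$ is the critical number of
components for every $D$. When $d\geq2$, Eqs.~(\ref{d=2}) and (\ref{d>2}) give
the whole large-deviation function above the typical free-energy density, at
any strength of disorder. For $d=2$ the coefficient is elementary. For
$d\geq3$ it contains the constant $\mu_d$, which comes from the discreteness
of the manifold near its boundary.

For interfaces, $d=1$, we have established the order $L^{D+1}$ for all
$f>f_0$ and the asymptotics (\ref{second}). We have not proved that $I_-(f)$
and $I_+(f)$ coincide at finite $f$, and we have not determined the tail for
deviations much smaller than $L^D$. Our constants also depend on the
correlation radius of the potential, so the theorems on the KPZ equation with
white noise \cite{CG,Pu} are not special cases of the results obtained here.

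\end{document}
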